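\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\ub}{\bar u}
\newcommand{\vac}{|0\rangle}
\newcommand{\free}{\langle\Sigma|}

\begin{document}

\title{Partial domain wall determinants from narrow lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $(n\times n)$ and $(N\times N)$ determinant
formulas of Kostov and of Foda and Wheeler for the partial domain wall
partition function of the six-vertex model, for rational and trigonometric
weights at once. The partition function is a polynomial of degree at most one
in each of $n$ row weights, and it vanishes on lattices with fewer columns
than rows. These two facts force it to be the $(n\times n)$ determinant. One
matrix product then gives the $(N\times N)$ determinant. The formulas of
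Izergin and Slavnov are not used, and the former is obtained as a special case.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The six-vertex model with domain wall boundary conditions was introduced by
Korepin \cite{korepin}, and Izergin evaluated its partition function as a
determinant \cite{izergin}. The partial domain wall partition function, pDWPF,
is the analogous sum on a lattice with $n$ rows and $N\geq n$ columns, with
the upper boundary left free. The main result of Foda and Wheeler \cite{FW} is
that the pDWPF is both an $(N\times N)$ and an $(n\times n)$ determinant. The
rational case of the second formula is due to Kostov \cite{kostov}.

\subsection{The idea of this note}
The pDWPF sums over ways in which $n$ paths enter from the left and leave
through the top. Nothing in this definition requires $N\geq n$. On a
\emph{narrow} lattice, $N<n$, the paths have no room to leave and the sum is
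zero. The $(n\times n)$ determinant is also zero there, because its matrix has
a visible null vector. We show that agreement on narrow lattices implies
agreement on all lattices.

\subsection{Earlier proofs}
In \cite{FW}, the determinants are obtained from those of Izergin and Slavnov
\cite{slavnov} by sending rapidities to infinity one at a time. Their equality
is confirmed, for rational weights, by a Korepin-type argument. Such an
argument needs symmetry, a degree bound and a recursion on the size of the
lattice, and each must be established for the lattice sum and for the
determinant.

Minin, Pronko and Tarasov \cite{MPT} treat $n=N$. They keep symmetry and the
degree bound, and replace the recursion by a system of vanishing conditions.
They expect an extension to $n<N$, but describe its trigonometric case as
subtle. Belliard, Pimenta and Slavnov \cite{BPS} treat rational weights with
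more general boundaries, by deriving and solving a linear system for the
partition function. For algebraic proofs of identities between determinants of
the two sizes, see \cite{MO} and references therein.

The proof below needs one standard commutation relation, and not even the
values of its coefficients. It uses no symmetry in the rapidities, no degree
bound in them, no Korepin recursion and no limit.

Several ingredients are borrowed. Treating vacuum eigenvalues as free
variables, and isolating a coefficient by making some of them vanish, goes
back to Korepin \cite{korepin}. Kostov \cite{kostov} views his determinant as
a polynomial in these variables. The recursion in Lemma \ref{lem1} is of the
type used in \cite{BPS}. The vanishing of a product of too many $B$-operators
enters the functional equation of Galleas \cite{galleas}. Section
\ref{sec3} is a rectangular version of the change from the monomial to the
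Lagrange basis in \cite{MPT}. What we believe to be new is Lemma \ref{lem2},
in which narrow lattices determine the answer.

\subsection{Outline of contents}
Section \ref{sec1} defines the model and states the theorem. Section
\ref{sec2} proves the $(n\times n)$ formula, and Section \ref{sec3} the
$(N\times N)$ formula. Section \ref{sec4} covers the other boundary conditions
of \cite{FW}. Section \ref{sec5} contains remarks.

\subsection{Notation}
Rows carry rapidities $u_1,\dots,u_n$, from bottom to top, and columns carry
$v_1,\dots,v_N$, from left to right. The two models differ only in the meaning
of a bar and of a constant $t$,
\[
\ub=u+1,\quad t=1\quad\text{(rational)},\qquad\qquad
\ub=tu,\quad t\neq 0,1\quad\text{(trigonometric)}.
\]
We write $\Delta\{u\}=\prod_{i<j}(u_j-u_i)$,
$\Delta\{-v\}=\prod_{i<j}(v_i-v_j)$, and
\[
Q(z)=\prod_{j=1}^N(z-v_j),\qquad s(u)=\frac{Q(u)}{Q(\ub)} .
\]
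All formulas are identities of rational functions. We may therefore assume
that the $2n$ numbers $u_i,\ub_i$ are distinct. The $v_j$ are any numbers
different from the $\ub_i$.

\section{The model and its determinants}
\label{sec1}

\subsection{Paths and weights}
Call an edge occupied (state $1$) if its arrow points right or up, and empty
(state $0$) otherwise. Occupied edges form up-right paths. Put
$b=b(u,v)=(u-v)/(\ub-v)$. The vertex in row $u$ and column $v$ has the
following nonzero weights.
\[
\begin{array}{c|cccccc}
\text{(left, bottom)} & (0,0) & (1,1) & (1,0) & (1,0) & (0,1) & (0,1)\\
\text{(right, top)}   & (0,0) & (1,1) & (1,0) & (0,1) & (0,1) & (1,0)\\
\hline
\text{weight} & 1 & 1 & b_-=b & c_+=1-b & b_+=tb & c_-=1-tb
\end{array}
\]
These are the weights of \cite{FW}, with $u=x$, $v=y$ in the rational case,
and $u=e^{2x}$, $v=e^{2y}$, $t=e^{2\gamma}$ in the trigonometric case. They
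are stochastic \cite{GS}: for fixed left and bottom edges, they add up to $1$.

\subsection{Partition functions}
The pDWPF $Z_1$ is the sum over configurations of the product of their vertex
weights, where all left boundary edges are occupied, all bottom and right
boundary edges are empty, and the top edges are free. We use this definition
for all $n,N\geq0$. The pDWPF $Z_2$ is defined by reversing all the fixed
boundary arrows. Finally, $Z_1^{(m)}$ is defined like $Z_1$, except that the
bottom boundary is summed over all states with exactly $m$ occupied edges.

\begin{theorem}[\cite{FW,kostov}]
Let $1\leq n\leq N$. In both models,
\begin{align}
Z_1&=\frac{1}{\Delta\{u\}}
\det\Big(u_i^{j-1}-s(u_i)\,\ub_i^{\,j-1}\Big)_{1\leq i,j\leq n}
\label{small}\\
&=\frac{\prod_{i=1}^nQ(u_i)}{\Delta\{u\}\,\Delta\{-v\}}\,
\det\big(M_{ij}\big)_{1\leq i,j\leq N},
\qquad
M_{ij}=\begin{cases}
\dfrac{\ub_i-u_i}{(u_i-v_j)(\ub_i-v_j)}, & i\leq n,\\[2ex]
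v_j^{N-i}, & i>n.
\end{cases}
\label{large}
\end{align}
In the rational model, $Z_2=Z_1$ and $Z_1^{(m)}=\binom{N-n}{m}Z_1$. In the
trigonometric model,
\begin{equation}
Z_2=\frac{1}{\Delta\{u\}}
\det\Big(u_i^{j-1}\big(1-t^{N-n+j}s(u_i)\big)\Big)_{1\leq i,j\leq n}.
\label{reversed}
\end{equation}
\end{theorem}

For $n=N$, Equation \eqref{large} is Izergin's formula.

\subsection{Row operators}
A row maps the state of the $N$ vertical edges below it to the state of those
above it. Suppose that its left edge is occupied. We call the resulting
operator $B(u)$ if its right edge is empty, and $D(u)$ if its right edge is
occupied. For $N=0$, this means $B=0$ and $D=1$. Let $\vac$ be the empty
state, and let $\free$ take the value $1$ on every basis state. Then
\[
Z_1(u_1,\dots,u_n)=\free B(u_n)\cdots B(u_1)\vac .
\]
We need three relations,
\begin{align}
\free B(u)&=\free-\free D(u), \label{stoch}\\
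D(u)\vac&=s(u)\vac, \label{vacuum}\\
B(w)D(u)&=b_-(u,w)\,D(u)B(w)+c_-(u,w)\,B(u)D(w). \label{exchange}
\end{align}
Equation \eqref{stoch} says that the weights of a row with given left and
bottom edges add up to $1$, which follows from the same property of a vertex.
In Equation \eqref{vacuum}, the only path runs straight through the row, with
weight $\prod_jb(u,v_j)=s(u)$.

Equation \eqref{exchange} is the usual commutation relation of the algebraic
Bethe Ansatz \cite{KBI}. To obtain it, cross the two occupied left edges of
$B(w)D(u)$ by an extra vertex, which has weight $1$. Move that vertex to the
right end by the Yang--Baxter equation, so that the two rows trade places. The
two possible states of the extra vertex give the two terms.

\section{The $(n\times n)$ determinant}
\label{sec2}

Fix $u_1,\dots,u_n$. Call a polynomial in $s_1,\dots,s_n$ \emph{multi-affine}
if it has degree at most one in each variable.

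\subsection{One polynomial serves all lattices}

\begin{lemma}
\label{lem1}
There is a multi-affine polynomial $P(s_1,\dots,s_n)$ with constant term $1$,
whose coefficients depend neither on $N$ nor on the $v_j$, such that
$Z_1=P\big(s(u_1),\dots,s(u_n)\big)$ for all $N\geq0$ and all
$v_1,\dots,v_N$.
\end{lemma}

\begin{proof}
We use induction on $n$, starting from $P=1$ for $n=0$. By Equation
\eqref{stoch},
\[
Z_1(u_1,\dots,u_n)=Z_1(u_1,\dots,u_{n-1})
-\free D(u_n)B(u_{n-1})\cdots B(u_1)\vac .
\]
Equation \eqref{exchange} expresses $D(u)B(w)$ through $B(w)D(u)$ and
$B(u)D(w)$, with coefficients that involve neither $N$ nor the $v_j$. Use it
to move $D$ to the right. In each resulting term, $D$ reaches $\vac$ with some
argument $u_i$ and becomes the factor $s(u_i)$. What remains is $Z_1$ for the
other $n-1$ rapidities, in some order. By induction, this is multi-affine in
the $s(u_k)$ with $k\neq i$. So all these terms are multi-affine without
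constant term, while $Z_1(u_1,\dots,u_{n-1})$ is multi-affine with constant
term $1$.
\end{proof}

\subsection{Narrow lattices determine the polynomial}

\begin{lemma}
\label{lem2}
The polynomial $P$ equals
$K=\Delta\{u\}^{-1}\det\big(u_i^{j-1}-s_i\,\ub_i^{\,j-1}\big)_{1\leq i,j\leq n}$.
\end{lemma}

\begin{proof}
Like $P$, the polynomial $K$ is multi-affine with constant term $1$. If $N<n$,
both vanish at $s_i=Q(u_i)/Q(\ub_i)$. For $P$, the reason is that $n$ paths
cannot leave through $N$ top edges. For $K$, the equations
$Q(u_i)-s_iQ(\ub_i)=0$ say that the coefficients of $1,z,\dots,z^{n-1}$ in $Q$
form a nonzero null vector of the matrix.

Suppose that $P\neq K$. Choose a monomial $\prod_{i\in I}s_i$ that occurs in
$P-K$, with $I$ as small as possible. The constant terms agree, so $I$ is not
empty. Take the lattice with
\[
Q(z)=\prod_{k\notin I}(z-u_k),\qquad N=n-|I|<n .
\]
On this lattice, $s_i=0$ exactly when $i\notin I$. Hence the chosen monomial
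is nonzero, and every other monomial that occurs in $P-K$ vanishes. So $P-K$
is nonzero on a narrow lattice, a contradiction.
\end{proof}

Lemmas \ref{lem1} and \ref{lem2} prove Equation \eqref{small}.

\section{The $(N\times N)$ determinant}
\label{sec3}

Let $n\leq N$, and take the $v_j$ distinct and different from the $u_i$. For
$0\leq m<N$,
\[
\sum_{j=1}^N\frac{v_j^m}{Q'(v_j)\,(z-v_j)}=\frac{z^m}{Q(z)},
\qquad\qquad
\sum_{j=1}^N\frac{v_j^m}{Q'(v_j)}=\delta_{m,N-1}.
\]
The first identity is a partial fraction expansion, and the second is its
coefficient of $1/z$ at infinity. Multiply $M$ by the $(N\times N)$ matrix
$W_{jk}=v_j^{k-1}/Q'(v_j)$, whose determinant is
$\Delta\{v\}/\prod_jQ'(v_j)=1/\Delta\{-v\}$.

For $i\leq n$ we have $M_{ij}=(u_i-v_j)^{-1}-(\ub_i-v_j)^{-1}$, so the first
identity gives
\[
(MW)_{ik}=\frac{u_i^{k-1}-s(u_i)\,\ub_i^{\,k-1}}{Q(u_i)} .
\]
For $i>n$, the second identity gives $(MW)_{ik}=0$ if $k<i$, and
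$(MW)_{ii}=1$. Thus $\det(MW)$ is the determinant of its upper left
$(n\times n)$ block,
\[
\frac{\det M}{\Delta\{-v\}}
=\frac{\det\big(u_i^{j-1}-s(u_i)\,\ub_i^{\,j-1}\big)_{1\leq i,j\leq n}}
{\prod_{i=1}^nQ(u_i)} .
\]
This proves Equation \eqref{large}, and with it the equality of the two
determinants.

\section{The other boundary conditions}
\label{sec4}

\subsection{Reversed arrows}
Reversing every arrow turns the configurations of $Z_2$ into those of $Z_1$,
and exchanges $b_+\leftrightarrow b_-$ and $c_+\leftrightarrow c_-$. In the
rational model the weights do not change, so $Z_2=Z_1$. In the trigonometric
model, the exchange is the substitution $(u,v,t)\mapsto(1/u,1/v,1/t)$, which
sends $s(u)$ to $t^Ns(u)$. Equation \eqref{small} then gives
\[
Z_2=\frac{\det\big(u_i^{1-j}(1-t^{N+1-j}s(u_i))\big)}{\det\big(u_i^{1-j}\big)} .
\]
In both determinants, multiply row $i$ by $u_i^{n-1}$ and reverse the order of
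the columns. The result is Equation \eqref{reversed}.

\subsection{Paths that enter from below}
Consider the rational model. Let $\sigma_j$ fill the $j$-th vertical edge if
it is empty, and give zero otherwise. Let $\sigma_0$ do the same on the
horizontal line, and put $S=\sigma_1+\dots+\sigma_N$. The $j$-th vertex of a
row is $b+(1-b)\Pi$, where $\Pi$ exchanges the states of its two lines. So
each vertex, and hence the row, commutes with $\sigma_0+S$. In the component
with occupied left edge and empty right edge, the terms with $\sigma_0$
vanish, which leaves $B(u)S=SB(u)$.

The operator $S^m/m!$ fills $m$ empty edges in all possible ways, and a state
with $n$ paths has $N-n$ empty edges. Therefore
\[
Z_1^{(m)}=\free B(u_n)\cdots B(u_1)\frac{S^m}{m!}\vac
=\free\frac{S^m}{m!}B(u_n)\cdots B(u_1)\vac=\binom{N-n}{m}Z_1 .
\]
This completes the proof of the theorem.

\section{Remarks}
\label{sec5}

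\subsection{Comparison with the formulas of \cite{FW}}
In the rational case, Equations \eqref{small} and \eqref{large} are literally
those of \cite{FW}. In the trigonometric case, put $[x]=e^x-e^{-x}$ and
substitute
\[
u-v=e^{x+y}[x-y],\qquad \ub-v=e^{x+y+\gamma}[x-y+\gamma],\qquad
\ub-u=e^{2x+\gamma}[\gamma].
\]
Equation \eqref{reversed} becomes their $(n\times n)$ formula. Equation
\eqref{large} becomes their $(N\times N)$ formula once a factor $v_j^{-1}$ is
taken out of column $j$. With the convention $[x]=\sinh x$ stated in
\cite{FW}, these two formulas need the constant factors $2^{-\binom n2}$ and
$2^{-\binom{N-n}{2}}$, respectively.

\subsection{The Yang--Baxter equation}
This classical identity \cite{baxter} is the only property of the model that
we quoted. For completeness, we recall the usual check. As a map from the
edges (left, bottom) to the edges (top, right), a vertex is $1-bE$, where
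\[
E|00\rangle=E|11\rangle=0,\qquad E|10\rangle=|10\rangle-|01\rangle,\qquad
E|01\rangle=t\big(|01\rangle-|10\rangle\big).
\]
On three edges, let $E_1=E\otimes1$ and $E_2=1\otimes E$. Then
$E_i^2=(1+t)E_i$, $E_1E_2E_1=tE_1$ and $E_2E_1E_2=tE_2$. With $p=b(w,v)$,
$q=b(u,v)$ and $r=b(u,w)$, the Yang--Baxter equation reads
\[
(1-pE_1)(1-qE_2)(1-rE_1)=(1-rE_2)(1-qE_1)(1-pE_2).
\]
On expansion it reduces to $q(1-tpr)=p+r-(1+t)pr$. For $t=1$, this is the
additivity of $b/(1-b)=u-v$. For $t\neq1$, it is the multiplicativity of
$(1-b)/(1-tb)=u/v$.

\subsection{$\tau$-functions and one-loop corrections}
Two further properties of the rational pDWPF are derived in \cite{FW}. They
concern only the shape of the determinants, and follow from the theorem by
standard arguments, which we indicate without claiming novelty. By Equations
\eqref{small} and \eqref{large}, $Z_1\prod_iQ(\ub_i)$ has the form
\[
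F\{z\}=\frac{\det\big(f_i(z_j)\big)_{1\leq i,j\leq L}}{\Delta\{z\}},
\qquad f_i\ \text{polynomials},
\]
both for $\{z\}=\{u\}$, $L=n$, and for $\{z\}=\{v\}$, $L=N$, up to a factor
independent of $\{z\}$. Let $\phi_k$ be the vector of coefficients of
$z^{k-1}$ in $f_1,\dots,f_L$. The Cauchy--Binet formula expands $F$ in Schur
functions $\chi_\lambda$,
\[
F=\sum_\lambda C_\lambda\,\chi_\lambda,\qquad
C_\lambda=\det\big(\phi_{\lambda_L+1},\dots,\phi_{\lambda_1+L}\big).
\]
A Schur series whose coefficients are the maximal minors of one matrix is a KP
$\tau$-function \cite{MJD}, and a KP $\tau$-function solves the discrete KP
equations in the multiplicities of its Miwa variables \cite{miwa}. This is the
first property.

The second concerns the Gromov--Vieira map \cite{GV}. It applies
$1+\frac{g^2}{2}\mathcal L$ and then sets all $v_j=0$, where
$\mathcal L=\sum_{j}(\partial_{v_j}-\partial_{v_{j+1}})^2$, with indices
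modulo $N\geq2$. Only degrees $0$ and $2$ contribute. Since $\mathcal L$ sends
$(\sum_jv_j)^2$ to $0$ and $\sum_jv_j^2$ to $4N$, it sends $\chi_{(2)}$ to
$2N$ and $\chi_{(1,1)}$ to $-2N$. So the image of $F$ is again a determinant
to order $g^2$,
\begin{multline*}
C_\emptyset+g^2N\big(C_{(2)}-C_{(1,1)}\big)\\
=\det\big(\phi_1,\dots,\phi_{N-2},\ \phi_{N-1}+g^2N\phi_{N+1},\
\phi_N+g^2N\phi_{N+2}\big)+O(g^4).
\end{multline*}

\end{document}
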